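\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal quantum multiphase estimation with photon losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimum error for estimating $d$ completely unknown phases in a lossy $(d+1)$-arm interferometer with mean photon number $N$. The optimization over all single-pass probes, ancillas and measurements is reduced exactly to a ground-state problem. We then obtain the minimum as two explicit terms, of orders $N^{-1}$ and $N^{-3/2}$, with a remainder bound that is uniform in $d$, $N$ and the transmissivity. An explicit probe attains both terms with a separate phase measurement on each arm. The result extends to unequal losses and to any weighted set of phase differences. In addition, we find the infimum of the quantum Cram\'er-Rao bound (QCRB) at every mean photon number. It lies strictly below the QCRB of every multi-mode entangled catalysis squeezed vacuum state, by a factor of at least two when no external phase reference is available.
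\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology asks how precisely a parameter can be measured with given resources. In optical interferometry the parameter is a phase, the resource is the photon number $N$, and the main obstacle is photon loss. Most proposals are ranked by the quantum Cram\'er-Rao bound (QCRB), which limits locally unbiased estimators and is approached after many repetitions. One can instead ask for the error actually made when the phase is completely unknown and all repetitions are charged to $N$ \cite{Holevo}. For one phase and transmissivity $\eta$ in both arms, Ko{\l}ody\'nski and Demkowicz-Dobrza\'nski reduced this error to an eigenvalue problem. They proved that it is at least $\gamma/N+O(N^{-2})$, where $\gamma=(1-\eta)/\eta$ \cite{KD}. The QCRB has the same leading behavior \cite{Knysh11,Escher}, and Knysh \textit{et al.} described its optimal probe by a Schr\"odinger equation in a continuum approximation \cite{Knysh14}.

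Imaging and sensor networks involve many phases at once. Macchiavello treated unknown phases without loss \cite{Macch}. Humphreys \textit{et al.} showed that multi-mode NOON states lower the QCRB \cite{Humphreys}, and Yue \textit{et al.} bounded the QCRB under loss \cite{Yue}. Knott \textit{et al.} found that mode-separable states can give the same gains \cite{Knott}, while Goldberg \textit{et al.} clarified the role of the phase reference \cite{Goldberg}. Zhang \textit{et al.} then proposed the multi-mode entangled catalysis squeezed vacuum state (MECSVS) \cite{Zhang}. They reported that it has a lower QCRB than the uncatalyzed state of the same mean photon number, with and without loss. After that, Namkung \textit{et al.} optimized NOON and other definite photon-number states against loss \cite{Namkung}. Albarelli and Demkowicz-Dobrza\'nski gave a leading-order bound on the lossy QCRB that also covers adaptive strategies \cite{AD}. For the actual error there are Ziv-Zakai bounds \cite{ZF} and a general limit on measurement incompatibility \cite{ACR}. Without loss, G\'orecki and Demkowicz-Dobrza\'nski placed this error between $1.89\,d^3/N^2$ and $2d^3/N^2$ for large $N$ and $d$ \cite{GD}. To our knowledge, the minimum error with loss has not been determined for $d>1$.

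In this paper, we determine that minimum over all single-pass probes and all measurements. Write
\[
D=d+\sqrt d,\qquad K_d=d-1+\sqrt{1+\sqrt d}.
\]
We prove that for all $d\ge1$, $N>0$ and $0<\eta\le1$ the minimum total error is
\begin{equation}
E(N)=\frac{\gamma D^2}{4N}+\frac{\sqrt\gamma\,K_d}{2}\Big(\frac DN\Big)^{3/2}+O\Big(\frac{d^3}{\eta^2N^2}\Big),
\label{main}
\end{equation}
with an absolute constant in the remainder. The first term is the lowest QCRB of any probe. The second is the additional cost of measuring unknown phases with finite energy. The remainder has the order of the lossless Heisenberg limit. For $d=1$ the two terms are $\gamma/N+2\sqrt\gamma/N^{3/2}$, which is what the harmonic approximation to the equation of Ref.~\cite{Knysh14} gives for the QCRB.

The sections are arranged as follows. In Sec.~II we find the optimal probe and measurement. In Secs.~III and IV we prove the lower and upper bounds in Eq.~(\ref{main}). In Sec.~V we treat other networks and an external reference. In Sec.~VI we compare the QCRB with that of the MECSVS, and Sec.~VII concludes.

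\section{The optimal probe state and measurement}

In this section, we reduce the estimation problem to a ground-state problem, extending the two-arm reduction of Ref.~\cite{KD}. Arm $i=0,\dots,d$ applies $e^{\ii\theta_i\hat n_i}$ and has transmissivity $\eta_i$, with $\gamma_i=(1-\eta_i)/\eta_i$. A probe is any state of the arms and of a noiseless ancilla. It may occupy many pulses in each arm, and $\hat n_i$ counts the photons in all of them, so repetitions are included. The probe is fixed in advance and passes once. The measurement $M(d\hat{\bm\theta})$ is an arbitrary joint measurement, which includes feedback between detections.

The phases are independent and uniform on $[0,2\pi)$. The wanted differences are the edges $e=(i,l)$ of a connected graph with weights $w_e>0$, and we put $w_i=\sum_{e\ni i}w_e$. With $\delta_i=\hat\theta_i-\theta_i$, the error is
\begin{equation}
\mathcal E=\sum_{e=(i,l)}w_e\Big\langle4\sin^2\frac{\delta_i-\delta_l}{2}\Big\rangle .
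\end{equation}
For small errors this is the weighted sum of mean squared errors. We denote by $E(N)$ its infimum subject to $\sum_i\langle\hat n_i\rangle\le N$. Equation~(\ref{main}) concerns the interferometer of Ref.~\cite{Zhang}, with arm $0$ as the only phase reference. This is the \emph{star}: the edges are $(j,0)$, the weights are one, and $\eta_i=\eta$.

The probability of losing $k$ of $m$ photons in arm $i$ is $b_i(k|m)=\binom mk(1-\eta_i)^k\eta_i^{m-k}$. The relevant quantity will be the overlap
\begin{equation}
t_i(m)=\sum_k\sqrt{b_i(k|m)\,b_i(k|m+1)}.
\end{equation}
Purify the probe into the ancilla, and write its photon-number distribution as $\psi(\bm n)^2$ with $\psi\ge0$. Including the environment, the output is
\begin{align*}
|\Psi_{\bm\theta}\rangle&=\sum_{\bm m,\bm k}A_{\bm m,\bm k}\,e^{\ii\bm\theta\cdot\bm m}|\Phi_{\bm m,\bm k}\rangle,\\
A_{\bm m,\bm k}&=\psi(\bm m+\bm k)\prod_i\sqrt{b_i(k_i|m_i+k_i)},
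\end{align*}
where $|\Phi_{\bm m,\bm k}\rangle$ is a unit vector with $\bm m$ surviving and $\bm k$ lost photons.

The operator $\int e^{\ii(\hat\theta_i-\hat\theta_l)}M(d\hat{\bm\theta})$ has norm at most one and does not act on the environment. Its matrix elements therefore vanish between different $\bm k$. Averaging over $\bm\theta$ keeps only the pairs $\bm m+\bm1_i$, $\bm m+\bm1_l$, where $\bm1_i$ is the $i$th unit vector. Hence
\begin{align}
&\big|\langle e^{\ii(\delta_i-\delta_l)}\rangle\big|\le\sum_{\bm m,\bm k}A_{\bm m+\bm1_i,\bm k}A_{\bm m+\bm1_l,\bm k}\notag\\
&\quad=\sum_{\bm n}t_i(n_i)t_l(n_l)\,\psi(\bm n+\bm1_i)\psi(\bm n+\bm1_l).
\label{coh}
\end{align}

Now take the single-pulse probe $|\psi\rangle=\sum_{\bm n}\psi(\bm n)|\bm n\rangle$, and apply the canonical phase measurement \cite{Holevo} to each arm. The outcome density is
\[
(2\pi)^{-d-1}\sum_{\bm k}\Big|\sum_{\bm m}A_{\bm m,\bm k}e^{-\ii\bm m\cdot\bm\delta}\Big|^2 .
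\]
For this density, $\langle e^{\ii(\delta_i-\delta_l)}\rangle$ equals the right side of Eq.~(\ref{coh}), for every edge and every $\bm\theta$. Thus the least error at a given photon-number distribution is $\mathcal E[\psi]=\langle\psi|H|\psi\rangle$, with
\begin{equation}
H=\sum_{e=(i,l)}w_e\big(2-T_i^\dagger T_l-T_l^\dagger T_i\big)
\label{H}
\end{equation}
and $T_i=\sum_mt_i(m)|m\rangle\langle m+1|$ acting on arm $i$.

The operator $H$ conserves the total photon number, and its off-diagonal elements are nonpositive. Let $\lambda_m$ be its lowest eigenvalue among $m$-photon states. The corresponding eigenvector is an optimal $m$-photon probe, and
\begin{equation}
E(N)=\inf\Big\{\sum_mp_m\lambda_m:\ \sum_mp_mm\le N\Big\},
\label{exact}
\end{equation}
where $p$ runs over probability distributions. Ancillas and extra pulses give no advantage. Since the attained error does not depend on $\bm\theta$, the worst-case optimum is also $E(N)$.

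To evaluate Eq.~(\ref{exact}) we need two estimates, valid for all $m\ge0$:
\begin{align}
t(m)^{-2}&\ge1+\frac{\gamma}{4m+2},\label{tlow}\\
1-t(m)&\le\frac{\gamma}{8(m+1)}+\frac{2}{\eta^2(m+1)^2}.\label{tup}
\end{align}
For the first, two distributions with mean difference $a$ and standard deviations $s,s'$ have an overlap $t$ satisfying $t^{-2}\ge1+a^2/(s+s')^2$ \cite{Nishiyama}. Here $a=1-\eta$ and $(s+s')^2\le\eta(1-\eta)(4m+2)$. The case $m=0$ follows directly from $t(0)^2=\eta$.

For the second, put $\mu=\eta(m+1)$. We may assume $\mu\ge1$, since otherwise the claim is trivial. We have $t(m)=\langle\sqrt{1+y}\rangle$, where $\mu(1+y)$ is binomial with parameters $m+1$ and $\eta$. Its moments satisfy $\langle y\rangle=0$, $\langle y^2\rangle=\gamma/(m+1)$, $\langle y^3\rangle\ge-\mu^{-2}$ and $\langle y^4\rangle\le4\mu^{-2}$. Equation~(\ref{tup}) then follows from
\[
\sqrt{1+y}\ge1+\frac y2-\frac{y^2}8+\frac{y^3}{16}-\frac{5y^4}{16}.
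\]
Indeed, with $s=\sqrt{1+y}$, the difference of the two sides is $s(s-1)^4(5s^3+20s^2+29s+16)/16\ge0$.

\section{The lower bound on the error with photon losses}

In this section, we bound $H$ from below for any network with all $\eta_i<1$. Let $B$ be the weighted incidence matrix, with $B_{ei}=\sqrt{w_e}=-B_{el}$ for $e=(i,l)$, and let $L=B^TB$. For a photon budget $S$, define
\[
\bar x_i=\frac{S\sqrt{\gamma_iw_i}}{\sum_l\sqrt{\gamma_lw_l}},\quad h_i^2=\frac{\gamma_iw_i}{4\bar x_i},\quad\omega_i=\frac{h_i}{\bar x_i},
\]
together with $\Omega=\operatorname{diag}(\omega_i)$ and
\begin{equation}
G(S)=\sum_ih_i^2+\Tr(\Omega L\Omega)^{1/2}.
\end{equation}
Note that $h_i^2/\bar x_i$ does not depend on $i$.

For the star with $S=N$, put $\bar n=N/D$ and $\omega_*=\sqrt\gamma/(2\bar n^{3/2})$. Then $\bar x_j=\bar n$, $\bar x_0=\sqrt d\,\bar n$, $\omega_j=\omega_*$ and $\omega_0=d^{-1/4}\omega_*$. The nonzero eigenvalues of $\Omega L\Omega$ are those of $B\Omega^2B^T=\omega_*^2(I+J/\sqrt d)$, where $J$ is the all-ones matrix. Therefore
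\begin{equation}
G(N)=\frac{\gamma D}{4\bar n}+\omega_*K_d ,
\label{Gstar}
\end{equation}
which is the explicit part of Eq.~(\ref{main}).

For the lower bound we take $S=N'=N+\sum_i1/\eta_i$ and $x_i=n_i+1/\eta_i$, so that $\sum_i\langle x_i\rangle\le N'$. Extend $\psi$ by zero to $\mathbb Z^{d+1}$ and set $t_i(-1)=0$. For an edge $e=(i,l)$ and a lattice point $\bm n$, abbreviate
\[
a=\psi(\bm n+\bm1_i),\quad b=\psi(\bm n+\bm1_l),\quad\tau=t_i(n_i)t_l(n_l).
\]
Summing over the points where $a$ or $b$ is nonzero,
\begin{equation}
\mathcal E[\psi]=\sum_ew_e\sum_{\bm n}(a^2+b^2-2\tau ab).
\label{form}
\end{equation}

We first bound $\tau$. If $\tau>0$, Eq.~(\ref{tlow}) gives $\tau^{-2}\ge1+v_i+v_l$, with $v_i=\gamma_i/(4n_i+2)$. Concavity of $v/(1+v)$ then gives
\begin{equation}
1-\tau^2\ge\frac{v_i}{1+2v_i}+\frac{v_l}{1+2v_l}\ge\frac{\gamma_i}{4x_i}+\frac{\gamma_l}{4x_l}.
\label{pot}
\end{equation}
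The outer inequality remains true when $x$ is evaluated at $\bm n+\bm1_i$ or at $\bm n+\bm1_l$. It also holds at any point of the support of $\psi$ when $\tau=0$, because $\gamma_i/(4x_i)\le1/4$ there.

Next we complete a square with an auxiliary function, as in the standard proofs of Hardy inequalities. For every real $u$,
\begin{align}
a^2+b^2-2\tau ab\ge{}&\tfrac12(1-\tau^2-u^2)(a^2+b^2)\notag\\
&+u(a^2-b^2).
\label{square}
\end{align}
The difference of the two sides is $\frac12[(1-u)a-\tau b]^2+\frac12[(1+u)b-\tau a]^2$.

To choose $u$, take the polar decomposition $B\Omega=R(\Omega L\Omega)^{1/2}$, with $\|R\|\le1$, and put $r_i=(R^TB)_{ii}$. Since $R^TB\Omega=(\Omega L\Omega)^{1/2}$, we have
\[
0\le r_i\le\sqrt{w_i},\qquad\sum_ir_i\omega_i=\Tr(\Omega L\Omega)^{1/2}.
\]
Let $y_i(x_i)$ be bounded functions, and put $\nabla y_i=y_i(x_i)-y_i(x_i-1)$. On edge $e$ we use $\sqrt{w_e}\,u(\bm n)=-(Ry)_e$, where $y$ is evaluated at $\bm n$.

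Insert Eq.~(\ref{square}) into Eq.~(\ref{form}), and collect the coefficient of $\psi^2$ at each point. By Eq.~(\ref{pot}), the terms $1-\tau^2$ give at least $\sum_i\gamma_iw_i/(4x_i)$. The terms linear in $u$ give
\[
\sum_e\sum_{k\in e}B_{ek}R_{ek}\nabla y_k=\sum_kr_k\nabla y_k .
\]
The terms quadratic in $u$ subtract
\[
\tfrac12\sum_e\sum_{k\in e}\big[(Ry)_e-R_{ek}\nabla y_k\big]^2\le\tfrac12\big(\sqrt2|y|+|\nabla y|\big)^2,
\]
where $|\cdot|$ is the Euclidean norm and we used the triangle inequality with $\|R\|\le1$. As a result,
\begin{align}
\mathcal E[\psi]\ge\Big\langle&\sum_i\Big[\frac{\gamma_iw_i}{4x_i}-y_i^2+r_i\nabla y_i\Big]\notag\\
&-\sqrt2\,|y||\nabla y|-\tfrac12|\nabla y|^2\Big\rangle .
\label{split}
\end{align}

Each bracket now involves one arm only. Define $Y(z)=(z-1)-(z-1)^2/2$ for $0\le z\le2$, and $Y(z)=1/2$ for $z\ge2$. This function is concave, with $|Y|\le3/2$ and $0\le Y'\le2$. For all $z>0$ and $\epsilon\ge0$ it satisfies
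\begin{equation}
\frac{(z-1)^2}{z}-\Big(Y-\frac\epsilon2\Big)^2+\epsilon Y'\ge\epsilon-\frac{\epsilon^2}2 .
\label{ric}
\end{equation}
To see this for $z\le2$, put $s=z-1$. Then
\[
\frac{s^2}{z}-Y^2=\frac{s^4(3-s)}{4(1+s)}\ge\frac{s^4}4,\qquad Y+Y'=1-\frac{s^2}2 .
\]
So the left side of Eq.~(\ref{ric}) exceeds the right by at least $(s^2-\epsilon)^2/4$. For $z\ge2$ the left side increases with $z$.

We now choose
\[
y_i=h_i\Big[Y(z_i)-\frac{\epsilon_i}2\Big],\quad z_i=\frac{x_i}{\bar x_i},\quad\epsilon_i=\frac{r_i}{h_i\bar x_i}.
\]
By concavity, $r_i\nabla y_i\ge h_i^2\epsilon_iY'(z_i)$. Moreover,
\[
\frac{\gamma_iw_i}{4x_i}=h_i^2\Big[1-(z_i-1)+\frac{(z_i-1)^2}{z_i}\Big].
\]
The photon constraint gives $\sum_ih_i^2\langle z_i-1\rangle\le0$, since $h_i^2/\bar x_i$ is constant. By Eq.~(\ref{ric}), the brackets in Eq.~(\ref{split}) therefore contribute at least
\[
\sum_ih_i^2\Big(1+\epsilon_i-\frac{\epsilon_i^2}2\Big)\ge G(N')-\frac{\rho^2}2,\qquad\rho^2=\sum_i\frac{w_i}{\bar x_i^2}.
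\]
Finally, $|y|\le(3|h|+\rho)/2$ and $|\nabla y|\le2|\omega|$. We obtain the explicit bound
\begin{equation}
E(N)\ge G(N')-\frac{\rho^2}2-\sqrt2\,(3|h|+\rho)|\omega|-2|\omega|^2 .
\label{lower}
\end{equation}

Let us apply this to the star. The remainder in Eq.~(\ref{main}) has the order of $d/(\eta\bar n)^2$. If $\eta\bar n<8$, both $E(N)\le2d$ and $G(N)$ are $O(d/(\eta\bar n)^2)$, so Eq.~(\ref{main}) holds trivially. Suppose that $\eta\bar n\ge8$. Then $\bar n\le N'/D\le\bar n+1/\eta$, and
\[
|h|^2\le\frac{\gamma d}{2\bar n},\qquad|\omega|^2\le\frac{\gamma d}{2\bar n^3},\qquad\rho^2\le\frac{2d}{\bar n^2}.
\]
Since $\gamma\le1/\eta$, each subtracted term in Eq.~(\ref{lower}) is $O(d/(\eta\bar n)^2)$. The same holds for $G(N)-G(N')$, by Eq.~(\ref{Gstar}) and $D,K_d\le2d$. This proves the lower bound in Eq.~(\ref{main}) for $\eta<1$. For $\eta=1$ it follows from $E\ge0$.

\section{The probe state attaining the lower bound}

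In this section, we construct a probe by rounding a smooth photon-number distribution. From now on $\bar x_i$, $h_i$ and $\omega_i$ refer to $S=N$, and we assume $\bar x_i\ge8$.

For $\sigma\ge0$, let $Z(\sigma)$ be the distribution on $[-1,1]$ with density proportional to $(1-z^2)^{\beta-1}$, where $\beta=3+\sigma/2$. Beta integrals give its variance, its fourth moment and its Fisher information for translations:
\begin{gather}
V=\frac1{\sigma+7},\qquad\langle z^4\rangle\le3V^2,\notag\\
\mathcal I=\frac{(\beta-1)(2\beta-1)}{\beta-2}\le\sigma+10 .
\label{Z}
\end{gather}
Let $X_i=\bar x_i+\xi_i$, where the $\xi_i$ are linear combinations of independent variables $z_\alpha\sim Z(\sigma_\alpha)$. We require $\sum_i\xi_i=0$ and $|\xi_i|\le3\bar x_i/4$. Each $\xi_i$ is symmetric, and $\langle\xi_i^4\rangle\le3\langle\xi_i^2\rangle^2$.

We round $X$ as in systematic sampling. With $U$ uniform on $[0,1)$, put
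\[
n_i=\Big\lfloor U+\sum_{l\le i}X_l\Big\rfloor-\Big\lfloor U+\sum_{l<i}X_l\Big\rfloor .
\]
The probe amplitude $\psi(\bm n)$ is the square root of the probability of $\bm n$. The mean photon number is $N$, and for integer $N$ the probe contains exactly $N$ photons. Also $n_i>X_i-1\ge X_i/2$, and rounding commutes with integer translations of $X$.

To bound the error, write each term of Eq.~(\ref{form}) as
\[
\tau(a-b)^2+(1-\tau)(a^2+b^2).
\]
Suppose that the shift $z_\alpha\to z_\alpha+s_{e\alpha}$ translates $X$ by $\bm1_i-\bm1_l$. The sum $\sum_{\bm n}(a-b)^2$ is the squared Hellinger distance between the distribution of $\bm n$ and its translate. This distance does not increase under the map from $(\bm z,U)$ to $\bm n$. For the product density $p$ of $\bm z$, we thus have
\begin{align*}
\sum_{\bm n}(a-b)^2&\le\int\Big(\sqrt{p(\bm z+\bm s_e)}-\sqrt{p(\bm z)}\Big)^2d\bm z\\
&\le\int\big(\bm s_e\cdot\partial_{\bm z}\sqrt p\,\big)^2d\bm z=\frac14\sum_\alpha s_{e\alpha}^2\mathcal I_\alpha .
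\end{align*}

For the other part, use $1-\tau\le(1-t_i)+(1-t_l)$ and Eq.~(\ref{tup}). After summing over edges, this part is at most
\[
\sum_iw_i\Big\langle\frac{\gamma_i}{4n_i}+\frac4{\eta_i^2n_i^2}\Big\rangle\le\sum_iw_i\Big\langle\frac{\gamma_i}{4X_i}+\frac{17}{\eta_i^2X_i^2}\Big\rangle .
\]
The odd moments of $\xi_i$ vanish and $X_i\ge\bar x_i/4$. Expanding $1/X_i$ to third order with its exact remainder gives
\[
\langle X_i^{-1}\rangle\le\bar x_i^{-1}+\bar x_i^{-3}\langle\xi_i^2\rangle+4\bar x_i^{-5}\langle\xi_i^4\rangle .
\]
Combining these estimates,
\begin{align}
\mathcal E[\psi]\le{}&\sum_ih_i^2+\frac14\sum_{e,\alpha}w_es_{e\alpha}^2\mathcal I_\alpha+\sum_i\omega_i^2\langle\xi_i^2\rangle\notag\\
&+\sum_i\frac{12\,\omega_i^2\langle\xi_i^2\rangle^2+272\,w_i/\eta_i^2}{\bar x_i^2}.
\label{upper}
\end{align}

For the star with $\eta\bar n\ge8$, keep $\bar x_j=\bar n$ and $\bar x_0=\sqrt d\,\bar n$, also when $\eta=1$. Put $\sigma=\sqrt{\gamma\bar n}/16$ and $\sigma_0=\sigma\sqrt{1+\sqrt d}$. Take $z_1,\dots,z_d\sim Z(\sigma)$, with average $\bar z$, and $z_0\sim Z(\sigma_0)$. The probe is defined by
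\begin{equation}
\xi_0=\frac{\sqrt d\,\bar n}4z_0,\qquad\xi_j=\frac{\bar n}4(z_j-\bar z)-\frac{\xi_0}d .
\label{probe}
\end{equation}
These variables sum to zero and satisfy $|\xi_i|\le3\bar x_i/4$. The translation $\bm1_j-\bm1_0$ is produced by shifting $z_0$ by $-4/(\sqrt d\,\bar n)$, and each $z_k$ with $k\ge1$ by $4(\delta_{jk}-1/d)/\bar n$.

By Eq.~(\ref{Z}), the second sum in Eq.~(\ref{upper}) is at most
\[
\frac4{\bar n^2}\big[(d-1)(\sigma+10)+\sigma_0+10\big]=\frac{\omega_*K_d}2+\frac{40d}{\bar n^2}.
\]
With $V_0=1/(\sigma_0+7)$, the third sum equals
\[
\frac{\omega_*^2\bar n^2}{16}\big[(d-1)V+(1+\sqrt d)V_0\big]\le\frac{\omega_*K_d}2 .
\]
Since $\langle\xi_i^2\rangle\le\bar x_i^2V/16$ and $\gamma\bar nV^2\le256$, the last sum is at most $3D/\bar n^2+272(d+1)/(\eta\bar n)^2$. Thus $\mathcal E[\psi]\le G(N)+O(d/(\eta\bar n)^2)$, which completes the proof of Eq.~(\ref{main}). For integer $N$, the same formula holds for the optimum $\lambda_N$ over probes with exactly $N$ photons.

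Equation~(\ref{probe}) explains the constant $K_d$. The $d-1$ fluctuations that move photons among the signal arms contribute $\omega_*$ each. The one fluctuation that exchanges photons with the reference contributes $\omega_*\sqrt{1+\sqrt d}$. The ratio of the second term of Eq.~(\ref{main}) to the first is $2K_d/(D\sqrt{\gamma\bar n})$. For $\eta$ bounded away from zero, the first term is therefore accurate once many photons are lost per phase.

\section{The minimum error of other interferometer networks}

The same argument covers unequal losses and any weighted set of phase differences. Fix the network and the transmissivities $\eta_i<1$, and let $N\to\infty$. Equation~(\ref{lower}) gives $E(N)\ge G(N)-O(N^{-2})$.

For the upper bound, let $f_\alpha$ be orthonormal eigenvectors of $\Omega L\Omega$ with nonzero eigenvalues $\nu_\alpha^2$. There are $d$ of them, and they span the orthogonal complement of $\Omega^{-1}(1,\dots,1)^T$. Put $\ell=\min_ih_i/(2\sqrt d)$ and choose
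\[
\bm\xi=\ell\sum_\alpha z_\alpha\Omega^{-1}f_\alpha,\qquad z_\alpha\sim Z(2\ell^2/\nu_\alpha).
\]
Then $\sum_i\xi_i=0$ and $|\xi_i|\le\bar x_i/2$. The shifts are $s_{e\alpha}=f_\alpha^T\Omega(\bm1_i-\bm1_l)/\ell$, so that $\sum_ew_es_{e\alpha}^2=\nu_\alpha^2/\ell^2$.

The second sum in Eq.~(\ref{upper}) is at most $\sum_\alpha[\nu_\alpha/2+5\nu_\alpha^2/(2\ell^2)]$, and the third is at most $\sum_\alpha\nu_\alpha/2$. Here $\ell^2$ has order $N^{-1}$, $\nu_\alpha$ has order $N^{-3/2}$, and $\langle\xi_i^2\rangle=O(N^{3/2})$. All remaining terms are thus $O(N^{-2})$, and
\begin{equation}
E(N)=\frac{\big(\sum_i\sqrt{\gamma_iw_i}\big)^2}{4N}+\Tr(\Omega L\Omega)^{1/2}+O(N^{-2}).
\label{network}
\end{equation}

We next return to equal losses and allow a free external phase reference, as the QCRB of Ref.~\cite{Zhang} implicitly does. The errors are then $\delta_j$ rather than $\delta_j-\delta_0$. The derivation of Sec.~II applies with $H=\sum_{j=1}^d(2-T_j-T_j^\dagger)$.

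Let $c(x)$ be the infimum of $\langle2-T-T^\dagger\rangle$ over single-mode states with mean photon number at most $x$. It is convex and nonincreasing. Pure states with nonnegative amplitudes suffice, because replacing a state by the one with amplitudes $\sqrt{p_m}$ cannot lower $\operatorname{Re}\langle T\rangle$. Applying convexity to the marginals of the probe gives the exact result
\begin{equation}
E_{\rm ext}(N)=d\,c(N/d).
\label{ext}
\end{equation}
Product probes reach this infimum. Hence entanglement between the arms gives no advantage in this setting, in line with the QCRB analysis of Ref.~\cite{Knott}.

An external reference can only help. Conversely, a product probe on the star has error $2-2\langle T_j\rangle\langle T_0\rangle\le(2-2\langle T_j\rangle)+(2-2\langle T_0\rangle)$ on each edge. Therefore
\begin{equation}
c(N/d)\le\frac{E(N)}d\le c(\bar n)+c(\sqrt d\,\bar n).
\label{sandwich}
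\end{equation}
The function $c$ is continuous on $(0,\infty)$, and it tends to zero at infinity by Eq.~(\ref{main}) with $d=1$. So $E(N)/d\to c(x)$ as $d\to\infty$ with $N/d=x$ fixed. This gives the many-phase limit at any intensity, including less than one photon per phase. Since the remainder in Eq.~(\ref{main}) is uniform in $d$, it also gives
\begin{equation}
c(x)=\frac\gamma{4x}+\frac{\sqrt\gamma}{2x^{3/2}}+O\Big(\frac1{\eta^2x^2}\Big).
\label{c}
\end{equation}

The order of the remainder in Eq.~(\ref{main}) cannot be reduced at $\eta=1$. In that case a single-mode probe has error $\mathcal E=\sum_m(\psi_m-\psi_{m-1})^2$, so $\psi_m^2\le(m+1)\mathcal E$. At least half of the probability lies on $m\le2x$, which gives $c(x)\ge1/[2(2x+1)(x+1)]$. By Eq.~(\ref{sandwich}), $E(N)\ge d^3/(12N^2)$ for $N\ge d$, while both explicit terms vanish.

\section{The QCRB of the optimal probe and of the MECSVS}

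We now compare with Ref.~\cite{Zhang} in its own figure of merit, for equal losses with $\eta<1$. This is the QCRB $Q=\Tr F^{-1}$, where $F$ is the quantum Fisher information matrix of the $d$ phases. Without an external reference, the probe is first averaged over a common phase \cite{Goldberg}.

The lower bound comes from the known purification argument \cite{Escher,Yue}. A phase rotation of the environment changes the generator of $\theta_i$ to $n_i-k_i/(1-\eta)$. Given $\bm n$, these generators are independent, with mean zero and variance $n_i/\gamma$. The information matrix of all the arm phases is therefore at most $(4/\gamma)\operatorname{diag}\langle n_i\rangle$. It follows that
\begin{equation}
(F^{-1})_{jj}\ge\frac\gamma{4\langle n_j\rangle}\quad\text{and}\quad(F^{-1})_{jj}\ge\frac\gamma{4\langle n_j\rangle}+\frac\gamma{4\langle n_0\rangle},
\label{pur}
\end{equation}
with and without an external reference, respectively. Minimizing the sums over the allocation of photons gives $\gamma d^2/(4N)$ and $\gamma D^2/(4N)$.

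Our probes approach these values at every $N$. For the canonical measurement, $C_j=\langle e^{\ii(\delta_j-\delta_0)}\rangle$ is real and independent of $\bm\theta$. Take the sine of the deviation of $\hat\theta_j-\hat\theta_0$ from a working point, and divide it by $C_j$. This estimator is locally unbiased, with variance at most $(1-C_j^2)/C_j^2$. Since $\mathcal E=\sum_j2(1-C_j)$, we get $Q\le\mathcal E/(1-\mathcal E/2)^2$ whenever $\mathcal E<2$. The same argument works with an external reference.

Now send the probe designed for $N_1>N$ photons in a recorded fraction $N/N_1$ of the runs, and vacuum otherwise. This is the familiar dilution with vacuum \cite{Rivas}. The mean photon number becomes $N$, and $Q$ is multiplied by $N_1/N$. Letting $N_1\to\infty$ in Eqs.~(\ref{main}) and (\ref{c}) yields
\begin{equation}
\inf Q=\begin{cases}\gamma d^2/(4N),&\text{external reference},\\ \gamma D^2/(4N),&\text{no external reference}.\end{cases}
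\label{infQ}
\end{equation}

The MECSVS is proportional to $\sum_{i=0}^d|0,\dots,\xi'_i,\dots,0\rangle$, where the catalyzed squeezed state $|\xi'\rangle$ contains only even photon numbers. Each arm carries $N/(d+1)$ photons on average. With an external reference, Eq.~(\ref{pur}) gives
\begin{equation}
Q_{\rm MECSVS}\ge\frac{\gamma d(d+1)}{4N}.
\label{M1}
\end{equation}
The lossy bound evaluated in Ref.~\cite{Zhang} is maximized over purifications that include the one above, so it obeys the same inequality.

Without an external reference, the MECSVS is a mixture of $(d+1)$-mode NOON states with even photon numbers $m$. Such a state keeps its phase dependence only if no photon is lost. Its information matrix is therefore $4m^2\eta^m[(d+1)(I+J)]^{-1}$, with $I$ and $J$ of size $d$. Define
\[
g=\max_{m=2,4,\dots}m\eta^{m-1}(1-\eta).
\]
Then $m\eta^m\le g/\gamma$, and $g\le\max_{m\ge2}(1-1/m)^{m-1}=1/2$. Convexity of the information matrix gives
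\begin{equation}
Q_{\rm MECSVS}\ge\frac{\gamma d(d+1)}{2gN}\ge\frac1g\,\frac{\gamma D^2}{4N},
\label{M2}
\end{equation}
where we used $D^2\le2d(d+1)$.

Equations~(\ref{M1}) and (\ref{M2}) hold for every squeezing parameter, catalysis photon number and catalysis transmissivity, and for the antisymmetric states as well. The MECSVS thus misses the optimum by a factor of at least $1+1/d$ with an external reference, and of at least two without one. For the values $d=5$ and $\eta=0.9$ used in Ref.~\cite{Zhang}, we have $g=0.9^9$, and the first inequality of Eq.~(\ref{M2}) gives a factor larger than $2.95$.

The difference is larger for completely unknown phases. Any number of copies of the MECSVS has an even photon number in every arm. The right side of Eq.~(\ref{coh}) then vanishes, and the error is $2d$, that of a blind guess. Our probes need no prior knowledge of the phases. For large $N$, their actual error lies below the QCRB of every MECSVS with the same total energy.

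\section{Conclusion}

In this paper, we reduced lossy multiphase estimation exactly to the ground-state problem of Eq.~(\ref{H}). We then proved the two-term formula of Eq.~(\ref{main}), uniformly in the number of phases, the photon number and the transmissivity, and gave a probe attaining both terms. The same method gives Eq.~(\ref{network}) for general networks. It also gives the infimum of the QCRB at every mean photon number, which no MECSVS reaches in the presence of loss.

The results concern probes that are fixed in advance and pass once, and they do not cover adaptive multipass strategies. When $\gamma\bar n$ stays bounded at fixed $d$, Eq.~(\ref{main}) gives only the order of the error, and the value must be taken from Eq.~(\ref{exact}). We have not addressed the experimental preparation of the probe or the implementation of the canonical measurement.

\end{document}
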